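\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{Generic domination of one-frequency cocycles\\ via a Bernstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avila, Jitomirskaya and Sadel that an open
and dense set of analytic one-frequency complex cocycles have trivial or dominated
Oseledets filtration. Wherever the complexified Lyapunov exponent is differentiable,
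the $n$-th iterate obeys a Bernstein inequality with constant $o(n)$, and this turns
a gap in the Lyapunov spectrum into domination. No Brownian motion, capacities, large
deviations or periodic approximations are used. Continuity of the exponents, the
equivalence of regularity and domination, and quantization of the acceleration
follow from the same estimate.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gap between two Lyapunov exponents separates directions along almost every orbit,
but gives no control on how long one must wait to see the separation. Domination asks
for one waiting time that works for all orbits. Following a proposal of Ma\~n\'e,
Bochi and Viana \cite{BV} proved that for generic continuous cocycles the first
property implies the second. Avila, Jitomirskaya and Sadel \cite{AJS} discovered that
this remains true for analytic cocycles over an irrational rotation, and even on an
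open and dense set.

Their proof begins with capacity and Brownian motion estimates for subharmonic
functions. It then passes through continuity of the exponents, the analysis of
periodic approximations, and a compactness argument for holomorphic splittings. We
show here that Cauchy's estimate and a contraction of cones are enough.

\subsection{The Bochi--Viana alternative for analytic cocycles}

Let $\T=\R/\Z$. We write $C^0$ and $C^\omega$ for the spaces of continuous and of
analytic functions from $\T$ to the complex $d\times d$ matrices. The matrices need
not be invertible. The Banach space $C^\omega_\delta$ consists of the functions that
extend holomorphically to $|\im z|<\delta$ and continuously to the boundary, and
$C^\omega=\bigcup_{\delta>0}C^\omega_\delta$ has the inductive limit topology.

A cocycle is a pair $(\alpha,A)\in\R\times C^0$. Its iterates are
$A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$, and its Lyapunov exponents
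$L_1\ge\dots\ge L_d\ge-\infty$ are determined by
\[
L^k=L_1+\dots+L_k=\lim_{n\to\infty}\frac1n\int_\T\ln\|\Lambda^kA_n(x)\|\,dx .
\]
By subadditivity the limit is an infimum, so $L^k$ is upper semicontinuous on
$\R\times C^0$. We put $L^0=0$ and $L_{d+1}=L^{d+1}=-\infty$. The cocycle has a
\emph{gap at $k$} if $L_k>L_{k+1}$, or equivalently if
\begin{equation}\label{gap}
L^{k-1}+L^{k+1}<2L^k .
\end{equation}

The cocycle is \emph{$k$-dominated} if there is a continuous splitting
$\C^d=E(x)\oplus F(x)$ with $\dim E(x)=k$, $A(x)E(x)=E(x+\alpha)$ and
$A(x)F(x)\subset F(x+\alpha)$, such that for some $n$ we have
$\|A_n(x)e\|>\|A_n(x)f\|$ for all $x$ and all unit vectors $e\in E(x)$, $f\in F(x)$.
For irrational $\alpha$, the Oseledets filtration is \emph{trivial} if all the
exponents are equal. It is \emph{dominated} if it comes from a continuous invariant
decomposition in which each summand dominates the next in the above sense. This holds
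as soon as the cocycle is $k$-dominated at each of its gaps $k<d$
(Lemma~\ref{assemble}).

\begin{thm}[{\cite[Theorem 1.1]{AJS}}]\label{main}
Let $\alpha\in\R\setminus\Q$, and let $X$ be $C^\omega$ or $C^\omega_\delta$ with
$\delta>0$. Then $X$ contains an open and dense set $\VV$ such that the Oseledets
filtration of $(\alpha,A)$ is trivial or dominated for all $A\in\VV$.
\end{thm}

\subsection{Differentiability and domination}

For $A\in C^\omega_\delta$ and $|t|<\delta$, set
\[
A^t=A(\cdot+it),\qquad \Phi_k(t)=L^k(\alpha,A^t).
\]
Circular means of subharmonic functions are convex in the logarithm of the radius.
Hence, for any $\alpha$, the function $\Phi_k$ is either finite and convex or
identically $-\infty$. Everything in this paper is deduced from the following
statement.

\begin{thm}\label{key}
Let $\alpha\in\R\setminus\Q$, $A\in C^\omega$ and $1\le k\le d$. Suppose that
$(\alpha,A)$ has a gap at $k$ and that $\Phi_k$ is differentiable at $0$. Then every
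cocycle in a neighborhood of $(\alpha,A)$ in $\R\times C^0$ is $k$-dominated, and
$L^k$, as a function on $\R\times C^0$, is continuous at $(\alpha,A)$.
\end{thm}

A convex function is differentiable off a countable set. So a cocycle with a gap can
be made dominated by an arbitrarily small imaginary translation, and
Theorem~\ref{main} follows quickly.

We also recover the remaining results stated in the introduction of \cite{AJS}. The
next three theorems correspond to Theorem 1.5, Theorem 1.2 and Theorems 1.3--1.4
there.

\begin{thm}\label{cont}
For every $\delta>0$, the functions $L_k:\R\times C^\omega_\delta\to[-\infty,\infty)$
are continuous at each point with irrational frequency.
\end{thm}

\begin{thm}\label{reg}
Let $\alpha\in\R\setminus\Q$ and $A\in C^\omega$, with a gap at $k$. The following
are equivalent:
{\rm(i)} $\Phi_k$ is differentiable at $0$;
{\rm(ii)} $(\alpha,A)$ is $k$-dominated;
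{\rm(iii)} $\Phi_k$ is affine near $0$, with slope in $2\pi\Z$.
\end{thm}

When $\Phi_k$ is finite, the accelerations are $\omega^k=\Phi_k'(0+)/2\pi$ and
$\omega_k=\omega^k-\omega^{k-1}$.

\begin{thm}\label{quant}
Let $\alpha\in\R\setminus\Q$, $A\in C^\omega$ and $L^k(\alpha,A)>-\infty$. Then
$\Phi_k$ is affine on $[-\epsilon,0]$ and on $[0,\epsilon]$ for some $\epsilon>0$,
and $l\omega^k,\,l\omega_k\in\Z$ for some integer $1\le l\le d$. If $d\ge2$ and
$\det A\equiv1$, one can take $l\le d-1$.
\end{thm}

The functions $\Phi_k$ and the notions of regularity and acceleration come from
Avila's global theory \cite{Av}. There the $\mathrm{SL}(2,\C)$ case of the last two
theorems is obtained from periodic approximations and the continuity theorem of
Bourgain and Jitomirskaya \cite{BJ}. That theorem and its extensions
\cite{JM,DK} rely on large deviation estimates and on the avalanche principle of
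Goldstein and Schlag \cite{GS}. We know of no earlier proof of Theorem~\ref{main}
other than the one in \cite{AJS}.

From \cite{AJS} we take the plan of finding dominated cocycles among the $A^t$, by
bounding the iterates from below at every phase and then building cones. We also
take from there the use of short orbit segments to move such a bound from one phase
to another. The comparison of iterates with trigonometric polynomials goes back to
the interpolation arguments of \cite{J,AJ}, and it is the stated motivation for the
Brownian motion argument in \cite[Section 2]{AJS}. In \cite{HS,GJ} the acceleration
is related to the number of zeros of determinants and traces, with the global theory
as an input.

What is new here is Section~\ref{bern}, where the lower bound is derived directly
from differentiability. This one step replaces both the probabilistic estimates of
\cite[Section 2]{AJS} and the passage through rational frequencies in
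\cite[Sections 5--6]{AJS}. Section~\ref{crit} is a variant, with a full proof, of the
criterion in \cite[Section 3]{AJS}; related singular value criteria are in
\cite{BG,Mo}. The deduction of Theorems~\ref{cont}--\ref{quant} from
Theorem~\ref{key} largely follows \cite{Av,AJS}. No result of these papers is
assumed, and two routine facts are proved in the appendix.

\section{A Bernstein inequality}\label{bern}

Bernstein's inequality bounds the derivative of a trigonometric polynomial of degree
$m$ by $2\pi m$ times its maximum. Such a polynomial therefore stays comparable to
its maximum on an interval of length of order $1/m$. We show that, when $\Phi_1$ has
no corner at $0$, the norm of $A_n$ behaves as if the degree were $o(n)$. For
suitable $n$, every orbit then needs only a small fraction of $n$ steps to reach a
point where this norm is nearly maximal.

In this section $\alpha$ is irrational and $M_n=\max_{x\in\T}\|A_n(x)\|$. For any
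continuous $A$, unique ergodicity gives (see Lemma~\ref{furman})
\begin{equation}\label{upper}
M_n\ge e^{nL_1},\qquad \lim_{n\to\infty}\frac1n\ln M_n=L_1 .
\end{equation}

\begin{lemma}\label{lip}
Let $A\in C^\omega$, with $\Phi_1$ finite and differentiable at $0$. Then the
Lipschitz constant of $x\mapsto\|A_n(x)\|$ on $\T$ is $o(n)M_n$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The functions $m_n(t)=\frac1n\ln\max_x\|A_n(x+it)\|$ are convex by the three-lines
theorem, and they converge pointwise to $\Phi_1$ by \eqref{upper}. Let
$b=\Phi_1'(0)$. Given $\eta>0$, fix a small $h>0$ such that
\[
\Phi_1(t)-\Phi_1(0)-bt<\eta|t|\qquad\text{for }t=\pm h .
\]
For large $n$ these two inequalities also hold for $m_n$. By convexity,
$m_n(t)-m_n(0)-bt\le\eta|t|$ for all $|t|\le h$. In other words, the holomorphic
function $G(z)=e^{ibnz}A_n(z)$ satisfies
\[
\|G(x+it)\|\le M_n\,e^{\eta n|t|},\qquad x\in\R,\quad|t|\le h .
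\]
For large $n$ we have $1/(\eta n)\le h$, and Cauchy's estimate on disks of radius
$1/(\eta n)$ gives $\|G'(x)\|\le e\,\eta n M_n$ for real $x$. Since
$\|G(x)\|=\|A_n(x)\|$ for real $x$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
Under the same hypotheses, for every $\epsilon>0$ there are arbitrarily large $n$
such that $\|A_{2n}(x)\|\ge e^{2n(L_1-\epsilon)}$ for all $x\in\T$.
\end{lemma}

\begin{proof}
Multiplying $A$ by a constant, we may assume that $L_1=0$. Then $M_n\ge1$ for all
$n$. Fix an integer $K$ with $\ln M_1<2K\epsilon$. By Dirichlet's theorem there are
reduced fractions $p/q$ with $|\alpha-p/q|<1/q^2$ and $q$ arbitrarily large. For such
$q$, any $q$ consecutive points of an orbit come within $2/q$ of every point of $\T$.

Put $n=Kq$ and $N=2n+q$. As $K$ is fixed, Lemma~\ref{lip} says that $\|A_N\|$ has
Lipschitz constant $o(q)M_N$. So for large $q$ we have $\|A_N\|\ge M_N/2\ge1/2$
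within distance $2/q$ of a maximum point. Hence for each $x$ there is $0\le j<q$ with
\[
\tfrac12\le\|A_N(x-j\alpha)\|
=\|A_{q-j}(x+2n\alpha)\,A_{2n}(x)\,A_j(x-j\alpha)\|
\le M_1^{\,q}\,\|A_{2n}(x)\| .
\]
By the choice of $K$, we have $\frac12M_1^{-q}\ge e^{-2n\epsilon}$ when $q$ is large.
\end{proof}

\section{A criterion for domination}\label{crit}

Here $(\alpha,A)$ is any continuous cocycle. We identify a nonzero vector with the
line it spans, and give projective space the metric
$\dist(v,w)=\|v\wedge w\|/(\|v\|\,\|w\|)\le1$, the sine of the angle.

\begin{lemma}\label{cone}
Suppose that, for some $n\ge1$ and $c,r>0$, the function $B=cA_n$ and the rotation
$Tx=x+n\alpha$ satisfy
\begin{equation}\label{criterion}
\|B(x)\|<1,\qquad\|B(Tx)B(x)\|>2r,\qquad\|\Lambda^2B(x)\|<r^3
\end{equation}
for all $x\in\T$. Then $(\alpha,A)$ is $1$-dominated and
$L_1(\alpha,A)\ge\frac1n\ln(r/c)$.
\end{lemma}

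\begin{proof}
Note that $r<1/2$. Write $B_j=c^jA_{jn}$ and $g_x(w)=\|B(x)w\|/\|w\|$. Since
$\|B(x)\|<1$, the function $g_x$ is $1$-Lipschitz on projective space. If $g_x(v)$
and $g_x(w)$ are nonzero, then
\begin{equation}\label{contract}
\dist(B(x)v,B(x)w)\le\frac{r^3}{g_x(v)g_x(w)}\dist(v,w).
\end{equation}
So $B(x)$ contracts the cone $K_x=\{w:g_x(w)\ge r\}$ by the factor $r$.

\emph{The unstable line.} Let $v$ be a most expanded vector of $B(Tx)B(x)$. The
numbers $g_x(v)$ and $g_{Tx}(B(x)v)$ are less than $1$ and their product exceeds
$2r$, so both exceed $2r$. Thus $v\in K_x$, and by \eqref{contract} every $w\in K_x$
satisfies
\begin{equation}\label{inside}
g_{Tx}(B(x)w)\ge g_{Tx}(B(x)v)-\tfrac12r>\tfrac32r .
\end{equation}
In particular $B(x)K_x\subset K_{Tx}$. The nonempty compact sets
$B_j(T^{-j}x)K_{T^{-j}x}$ are therefore nested, with diameter at most $r^j$. They
shrink to a line $u(x)\in K_x$, and $B(x)u(x)=u(Tx)$. The graph of $u$ is the
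intersection of the forward images of the compact set $\{(x,w):w\in K_x\}$. Hence it
is compact, and $u$ is continuous.

\emph{The stable hyperplane.} The adjoint cocycle $(-\alpha,A(\cdot-\alpha)^*)$ also
satisfies \eqref{criterion}. This gives continuous lines $u^*(x)$ such that $B(x)^*$
maps $u^*(Tx)$ onto $u^*(x)$, multiplying lengths by at least $r$. Put
$s(x)=u^*(x)^\perp$. Then $B(x)s(x)\subset s(Tx)$, and a unit vector $y\in u^*(x)$ is
sent by $B(x)$ to a vector at distance at least $r$ from $s(Tx)$. For a unit vector
$w\in s(x)$ it follows that
$r\|B(x)w\|\le\|B(x)w\wedge B(x)y\|\le r^3$. Thus
\begin{equation}\label{rates}
\|B(x)|_{s(x)}\|\le r^2<r\le\|B(x)|_{u(x)}\| .
\end{equation}
This shows that $\C^d=u(x)\oplus s(x)$, and it gives both the domination inequality
and the bound on $L_1$.

\emph{Invariance under $A$.} By \eqref{rates}, $s(x)$ consists of exactly those $w$
with $\|B_j(x)w\|=O(r^{2j})$. The identity
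$B_j(x+\alpha)A(x)=A(x+jn\alpha)B_j(x)$ then gives $A(x)s(x)\subset s(x+\alpha)$. The
stable hyperplane of the adjoint cocycle is $u^\perp$, so the same argument gives
$A(x)u(x)\subset u(x+\alpha)$. Equality holds because $A_n(x)u(x)\ne0$.
\end{proof}

\begin{lemma}\label{wedge}
If $(\alpha,\Lambda^kA)$ satisfies \eqref{criterion}, then $(\alpha,A)$ is
$k$-dominated.
\end{lemma}

\begin{proof}
Apply the previous proof to $\Lambda^kA$. The most expanded vector $v$ can be chosen
decomposable, so $u(x)$ is a limit of decomposable lines and is itself decomposable.
The same holds for $u^*(x)$. Write $u=\Lambda^kE$ and $u^*=\Lambda^k(F^\perp)$. The
fields $E$ and $F$ are continuous and invariant, of dimensions $k$ and $d-k$. A wedge
product with a factor in $F(x)$ lies in $s(x)$, so $E(x)\cap F(x)=0$. By compactness,
the sine of the angle between $E(x)$ and $F(x)$ is bounded below by some $\theta>0$.

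Take unit vectors $e\in E(x)$ and $f\in F(x)$, and complete $e$ to an orthonormal
basis $e,e_2,\dots,e_k$ of $E(x)$. Let $W=A_{jn}(x)$ and
$\xi=We_2\wedge\dots\wedge We_k\ne0$. By \eqref{rates},
\[
\theta\,\|Wf\|\,\|\xi\|\le\|Wf\wedge\xi\|\le r^j\|We\wedge\xi\|
\le r^j\|We\|\,\|\xi\| .
\]
So $\|Wf\|<\|We\|$ as soon as $r^j<\theta$.
\end{proof}

\section{Generic domination and continuity of the exponents}

\begin{proof}[Proof of Theorem~\ref{key}]
Normalize $A$ so that $L^k=0$, and let $\tilde A=\Lambda^kA$. The top exponent of
$\tilde A$ is $0$. The top exponent of $\Lambda^2\tilde A$ is $L^{k-1}+L^{k+1}$,
which is negative by \eqref{gap}. Take any $\epsilon>0$ with
$L^{k-1}+L^{k+1}<-15\epsilon$. By \eqref{upper} and Lemma~\ref{lower}, there is $n$
with $e^{\epsilon n}>2$ such that for all $x$
\[
\|\tilde A_n(x)\|<e^{\epsilon n},\qquad
\|\tilde A_{2n}(x)\|\ge e^{-2\epsilon n},\qquad
\|\Lambda^2\tilde A_n(x)\|<e^{-15\epsilon n}.
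\]
Then $\tilde A$ satisfies \eqref{criterion} with $c=e^{-\epsilon n}$ and
$r=e^{-5\epsilon n}$. These strict inequalities persist in a neighborhood of
$(\alpha,A)$ in $\R\times C^0$. By Lemmas~\ref{cone} and~\ref{wedge}, every cocycle
in this neighborhood is $k$-dominated and has $L^k\ge-4\epsilon$. Since $\epsilon$
can be arbitrarily small and $L^k$ is upper semicontinuous, $L^k$ is continuous at
$(\alpha,A)$.
\end{proof}

\begin{cor}\label{shift}
Let $\alpha\in\R\setminus\Q$ and $A\in C^\omega$, with a gap at $k$. Then
$(\alpha,A^t)$ satisfies the hypotheses of Theorem~\ref{key} for all but countably
many small $t$.
\end{cor}

\begin{proof}
The function $\Phi_k$ is finite and convex, hence continuous, and differentiable off
a countable set. The left side of \eqref{gap} is upper semicontinuous, so the gap
persists for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $X=C^\omega$]
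Let $\DD_k$ be the interior in $X$ of the set of $A$ for which $(\alpha,A)$ is
$k$-dominated. The boundary of an open set is closed and nowhere dense, so
\[
\VV=X\setminus\bigcup_{k=1}^{d-1}\partial\DD_k
\]
is open and dense. Suppose that $A$ has a gap at $k<d$. Since $A^t\to A$ in $X$ as
$t\to0$, Corollary~\ref{shift} and Theorem~\ref{key} give $A\in\overline{\DD_k}$. If
also $A\in\VV$, then $A\in\DD_k$. So every $A\in\VV$ is dominated at each of its gaps
$k<d$, and Lemma~\ref{assemble} applies.
\end{proof}

Imaginary translations do not preserve $C^\omega_\delta$, so this space needs one
more observation.

\begin{lemma}\label{contgap}
Let $\alpha\in\R\setminus\Q$ and $A\in C^\omega_\delta$, with a gap at $k$. Then
$L^k$, as a function on $\R\times C^\omega_\delta$, is continuous at $(\alpha,A)$.
\end{lemma}

\begin{proof}
Take a small $t>0$ given by Corollary~\ref{shift}, and let $(\beta,P)\to(\alpha,A)$
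in $\R\times C^\omega_\delta$. Theorem~\ref{key} gives
$L^k(\beta,P^t)\to\Phi_k(t)$, and by convexity
\[
L^k(\beta,P)\ge2L^k(\beta,P^t)-L^k(\beta,P^{2t}).
\]
Upper semicontinuity, applied to the last term, yields
$\liminf L^k(\beta,P)\ge2\Phi_k(t)-\Phi_k(2t)$. Letting $t\to0$ proves lower
semicontinuity at $(\alpha,A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $X=C^\omega_\delta$]
Define $\DD_k$ and $\VV$ as before. We only have to check again that a gap at $k$
implies $A\in\overline{\DD_k}$. The Fej\'er means of $A$ are trigonometric
polynomials converging to $A$ in $X$. By Lemma~\ref{contgap} and \eqref{gap}, they
eventually have a gap at $k$. A trigonometric polynomial $P$ with such a gap lies in
$\overline{\DD_k}$ by Corollary~\ref{shift}, because $P^t\to P$ in $X$. Hence so does
$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
Fix $(\alpha,A)$ with $\alpha$ irrational. If $L^k=-\infty$ there, then $L^k$ is
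continuous at this point by upper semicontinuity, and so is $L_k\le L^k/k$.

Otherwise, let $L_{a+1}=\dots=L_b$ be all the exponents equal to $L_k$, so that
$a<k\le b$. By Lemma~\ref{contgap}, $L^a$ and $L^b$ are continuous at $(\alpha,A)$.
Since $j\mapsto L^j$ is concave, every cocycle satisfies
\begin{equation}\label{concave}
(b-a)L^j\ge(b-j)L^a+(j-a)L^b,\qquad a<j<b,
\end{equation}
and equality holds at $(\alpha,A)$. So $L^j$ is lower semicontinuous, hence
continuous, at $(\alpha,A)$ for $a\le j\le b$. The same follows for
$L_k=L^k-L^{k-1}$.
\end{proof}

\section{Regularity and quantization}

This section is not needed for Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{reg}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{key}. Assume (ii).
The bundle $E$ carries the $k$ largest exponents, so $L^k$ is the integral of the
continuous function $\ln\|\Lambda^kA(x)|_{\Lambda^kE(x)}\|$. By unique ergodicity,
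$\Lambda^kA$ satisfies the conclusion of Lemma~\ref{lower}. As in the proof of
Theorem~\ref{key}, it then satisfies \eqref{criterion}, and so do its small imaginary
translates, with the same $n,c,r$. Replace $A$ by $\Lambda^kA$. The proof of
Lemma~\ref{cone} now provides cones $K_z$ and lines $u(z)$ for $z$ in a strip around
$\T$.

By \eqref{inside} and the uniform continuity of $B$, there is $\rho>0$ such that
$u(z_0)\in K_z$ whenever $|z-z_0|<\rho$. For such $z$, the line $u(z)$ is within
$r^j$ of $B_j(T^{-j}z)\,u(T^{-j}z_0)$, which is holomorphic in $z$. So $u$ is
holomorphic.

The linear functionals that vanish on $u(x)$ for some $x\in\T$ form a smooth
one-real-parameter family of complex hyperplanes, and thus a null set. Choose $\ell$
outside this set. For $z$ near $\T$, let $w(z)\in u(z)$ be the vector with
$\ell(w(z))=1$. Then $A(z)w(z)=\lambda(z)w(z+\alpha)$, where $\lambda$ is periodic,
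holomorphic and zero-free. We can write $\lambda(z)=e^{2\pi imz+f(z)}$ with $m\in\Z$
and $f$ periodic and holomorphic. For small $t$ this gives
\[
\Phi_k(t)=\int_\T\ln|\lambda(x+it)|\,dx=\Phi_k(0)-2\pi mt. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
We treat $t\ge0$; the case $t\le0$ is symmetric. Let $S$ consist of $0$ and of those
$j$ for which $(\alpha,A^t)$ has a gap at $j$ for arbitrarily small $t>0$. Let
$j\in S\setminus\{0\}$. By Corollary~\ref{shift} and Theorem~\ref{reg}, the slope of
$\Phi_j$ lies in $2\pi\Z$ along a sequence of points decreasing to $0$. These slopes
are monotone and bounded, so they are eventually constant. Hence $\Phi_j$ is affine
on some $[0,\epsilon]$ and $\omega^j\in\Z$. This also holds for $j=0$.

The largest $j$ with $\Phi_j$ finite belongs to $S$. So there are consecutive
elements $a,b$ of $S$ with $a<k\le b$. For small $t>0$ the exponents
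$L_{a+1},\dots,L_b$ of $(\alpha,A^t)$ coincide, which means that
\[
(b-a)\Phi_j(t)=(b-j)\Phi_a(t)+(j-a)\Phi_b(t),\qquad a\le j\le b .
\]
Taking $j=k-1$ and $j=k$ proves the theorem with $l=b-a$. If $\det A\equiv1$ and
$b-a=d$, then $\Phi_a=\Phi_b=0$. All the accelerations then vanish, and $l=1$ works.
\end{proof}

\appendix
\section{Two standard facts}

The first is a special case of a theorem of Furman \cite{F}.

\begin{lemma}\label{furman}
If $\alpha\in\R\setminus\Q$ and $A\in C^0$, then \eqref{upper} holds.
\end{lemma}

\begin{proof}
We have $\ln M_n\ge\int\ln\|A_n\|\ge nL_1$, and $\frac1n\ln M_n$ converges in
$[-\infty,\infty)$ by subadditivity. Given a real $\gamma>L_1$, choose $m$ with
$\int\ln\|A_m\|<m\gamma$. Truncating from below gives a continuous
$\varphi\ge\ln\|A_m\|$ with $\int\varphi<m\gamma$. The rotation by $m\alpha$ is
uniquely ergodic, so for large $j$ and all $x$,
\[
\ln\|A_{jm}(x)\|\le\sum_{i=0}^{j-1}\varphi(x+im\alpha)\le jm\gamma .
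\]
Thus the limit is at most $\gamma$.
\end{proof}

\begin{lemma}\label{assemble}
Let $\alpha\in\R\setminus\Q$ and $A\in C^0$. If $(\alpha,A)$ is $k$-dominated at each
of its gaps $k<d$, then its Oseledets filtration is trivial or dominated.
\end{lemma}

\begin{proof}
If there is no such gap, the filtration is trivial. Otherwise let
$k_1<\dots<k_{p-1}$ be these gaps, with dominated splittings $E_i\oplus F_i$. Put
$F_0=E_p=\C^d$ and $F_p=0$. By domination, $F_i(x)$ is a sublevel set of the growth
rate $w\mapsto\limsup\frac1n\ln\|A_n(x)w\|$. So the $F_i(x)$ are nested, and for
almost every $x$ they form the Oseledets filtration.

Let $G_i=E_i\cap F_{i-1}$ for $1\le i\le p$. This intersection is transverse, so
$G_i$ is continuous. It is invariant, and $F_{i-1}=G_i\oplus F_i$. Finally $G_i$
dominates $G_{i+1}$, because $G_i\subset E_i$ and $G_{i+1}\subset F_i$. Thus
$G_1\oplus\dots\oplus G_p$ is the required decomposition.
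\end{proof}

\end{document}
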